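\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}[1]{\mathcal{#1}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\tr}{tr}

\title{Tail Triviality for Determinantal Point Processes\\ from Void Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove from first principles that the determinantal point process of any
locally trace-class positive contraction is tail trivial. Conditioning a
precompact set to be empty changes the kernel outside that set by a
trace-class operator, and a cofactor expansion shows that tail events do not
notice such a change. Neither the discrete case nor negative association is used.
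\end{abstract}

We derive the tail triviality of determinantal point processes from two matrix
computations, a cofactor expansion and a block elimination. All that we assume
about these processes is that they exist and that their void probabilities are
Fredholm determinants.

Lyons proved the theorem for discrete spaces \cite{L03} and conjectured it in
general \cite{L14}. Bufetov, Qiu, and Shamov \cite{BQS} settled the conjecture
by means of martingales of conditional kernels. Osada and Osada \cite{OO}
reduced it to the discrete case; Lyons \cite{L18} gave a shorter reduction
and explained how to fill a gap in theirs. The shortest other route that we know
is through the covariance inequality for negatively associated processes; see
Poinas, Delyon, and Lavancier \cite{PDL} for $\mathbb R^d$ and Alishahi,
Barzegar, and Zamani \cite{ABZ} for discrete spaces. That inequality takes only
a few lines, but it needs negative association, which is a substantial theorem
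already for discrete spaces \cite{L03} and must then be carried over to the
continuum \cite{Ghosh,L14}. The proof below needs no correlation inequality,
discretization, or martingale.

Some of its ingredients are known. The kernel $L$ in Section~\ref{s.tail} is the
simplest of the conditional kernels of \cite{Buf,BQS}. The bound in
Theorem~\ref{t.trace} is related to stochastic domination \cite{Goldman,L14},
and on finite spaces it follows from an inequality of Bittel, Mele, Eisert, and
Leone \cite{BMEL} for free-fermionic states. We obtain it instead from the exact
identity \eqref{e.rankone}, which, when $u$ is an eigenvector of $K$, is an
instance of the mixture representation in \cite[Theorem~7]{HKPV}.
Our contribution is to observe that this identity holds for every unit vector
$u$, and that tail triviality follows at once.

\section{Trace-Class Perturbations}\label{s.trace}

Fix a locally compact Polish space $E$ and a Radon measure $\mu$ on it. All
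subsets of $E$ below are Borel. We regard a simple point process as a random
locally finite set $X\subseteq E$; the $\sigma$-field of events is generated by
the counts $|X\cap C|$.

Operators act on $L^2(E,\mu)$. We write $\one_C$ for multiplication by the
indicator of $C$ and put $K_C:=\one_CK\one_C$. Call $K$ \dfn{admissible} if it
is a locally trace-class positive contraction, that is, if $0\le K\le I$ and
$K_C$ is trace class for all precompact $C$. Each admissible $K$ determines the
law $\bP^K$ of a simple point process whose intensity functions are
$\det[K(x_i,x_j)]_{i,j\le k}$. For precompact $C$, the \dfn{void event}
$\ev V_C:=\{X\cap C=\varnothing\}$ has probability
\begin{equation}\label{e.void}
\bP^K(\ev V_C)=\det(I-K_C).
\end{equation}
For these two facts, see \cite{Macchi,Sosh,ST} or
\cite[Theorems 22 and 7]{HKPV}.

As is well known, \emph{finite measures that agree on the void events are
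equal}. Indeed, these events form a $\pi$-system containing the sure event
$\ev V_\varnothing$. They generate the $\sigma$-field because, for precompact
$C$, the count $|X\cap C|$ is the limit of the number of nonvoid cells along
finite partitions of $C$ with mesh tending to $0$. It follows from this and
\eqref{e.void} that if $X\sim\bP^K$, then $X\cap B\sim\bP^{K_B}$ for every
$B\subseteq E$.

We use the following properties of the Fredholm determinant $\det(I-S)$ of a
trace-class $S$ \cite[Chapter~3]{Simon}. It is multiplicative, it is nonzero
exactly when $I-S$ is invertible, and it is continuous in $S$ for the trace norm.
In particular, it is the limit of the leading principal minors of $I-S$ in any
orthonormal basis.

\begin{theorem}\label{t.trace}
Let $K\le L$ be admissible, with $L-K$ trace class. Then
$|\bP^L(\ev A)-\bP^K(\ev A)|\le\tr(L-K)$ for every event $\ev A$.
\end{theorem}

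\begin{proof}
Suppose first that $L=K+t\Pi$, where $\Pi$ is the orthogonal projection onto the
span of a unit vector $u$. Put
\[
K^-:=(I-\Pi)K(I-\Pi)\qquad\text{and}\qquad K^+:=K^-+\Pi .
\]
Both are admissible, since $0\le K^-\le I-\Pi$ and $K^--K$ has finite rank. We
claim that
\begin{equation}\label{e.rankone}
\bP^{K+t\Pi}-\bP^K=t\bigl(\bP^{K^+}-\bP^{K^-}\bigr).
\end{equation}
It suffices to check this on $\ev V_C$, where we may assume that $\mu(C)>0$.
Choose an orthonormal basis $e_1,e_2,\dots$ of $L^2(C,\mu)$ such that $\one_Cu$
is a multiple of $e_1$. Then $e_i\perp u$ for $i\ge2$. Adding $t\Pi$ to $K$
therefore changes only the $(1,1)$ entry of the matrix of $I-K_C$, lowering it by
$t|(u,e_1)|^2$. Expand the leading principal minors along the first row and pass
to the limit to get
\[
\det\bigl(I-(K+t\Pi)_C\bigr)-\det(I-K_C)
=-t\,|(u,e_1)|^2\,\det\bigl[\delta_{ij}-(Ke_j,e_i)\bigr]_{i,j\ge2}.
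\]
The last determinant is the same for $K^-$ as for $K$, because $(I-\Pi)e_i=e_i$
for $i\ge2$. Comparing this formula with the same formula for $(K^-,1)$ in place
of $(K,t)$ proves \eqref{e.rankone}.

In general, the spectral theorem gives $L-K=\sum_jt_j\Pi_j$ with rank-one
orthogonal projections $\Pi_j$ and with $t_j\ge0$ summing to $\tr(L-K)$. The
operators $K+\sum_{j\le n}t_j\Pi_j$ lie between $K$ and $L$, so they are
admissible. Applying \eqref{e.rankone} to each increment, we obtain probability
measures $\bP_j^\pm$ such that
\[
\bP^L-\bP^K=\sum_jt_j\bigl(\bP_j^+-\bP_j^-\bigr).
\]
Indeed, on void events this follows by telescoping, \eqref{e.void}, and the
continuity of the determinant; hence it holds on all events. On any event, the
right-hand side is at most $\sum_jt_j$ in absolute value.
\end{proof}

\section{Tail Triviality: Conditioning on a Void}\label{s.tail}

Let $\F(B)$ be the $\sigma$-field generated by $X\cap B$. A \dfn{tail event} is
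one that lies in $\F(E\setminus D)$ for every compact $D$.

\begin{theorem}[\cite{OO,BQS,L18}]\label{t.tail}
For every locally trace-class positive contraction $K$, every tail event has
$\bP^K$-probability $0$ or $1$.
\end{theorem}

\begin{proof}
Let $\ev A$ be a tail event. It is enough to show that $\ev A$ is independent of
each void event $\ev V_A$. For then the measures $\bP^K(\ev A\cap\cdot\,)$ and
$\bP^K(\ev A)\,\bP^K(\,\cdot\,)$ are equal, and evaluating them at $\ev A$ gives
$\bP^K(\ev A)=\bP^K(\ev A)^2$.

Fix a precompact $A$. We may assume that $\bP^K(\ev V_A)>0$, so that $I-K_A$ is
invertible by \eqref{e.void}. Define
\[
R:=K\one_A(I-K_A)^{-1}\one_AK\qquad\text{and}\qquad L:=(K+R)_{E\setminus A}.
\]
Since $\one_AK^2\one_A\le K_A$, the operator $\one_AK$ is Hilbert--Schmidt.
Thus $R$ is positive and trace class, and $L$ is positive and locally trace
class. For $C\subseteq E\setminus A$, put $G:=(I-K_A)^{-1}\one_AK\one_C$. Then
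$G=\one_AG\one_C$, so $G^2=0$, and multiplying out verifies Schur's
factorization
\begin{equation}\label{e.schur}
I-K_{A\cup C}=(I-G^*)\,(I-K_A-L_C)\,(I-G).
\end{equation}
Take $C=E\setminus A$. As $I-G$ is invertible, we get $I-K_A-L\ge0$, so $L$ is
admissible. Next take $C$ precompact. Now $G$ is trace class, the outer factors
in \eqref{e.schur} are triangular with determinant $1$, and the middle factor
equals $(I-K_A)(I-L_C)$. Hence
\[
\bP^K(\ev V_C\mid\ev V_A)=\frac{\det(I-K_{A\cup C})}{\det(I-K_A)}
=\det(I-L_C)=\bP^L(\ev V_C).
\]
The two ends of this equation depend on $C$ only through $C\setminus A$, so they
agree for all precompact $C\subseteq E$. Therefore
$\bP^K(\,\cdot\mid\ev V_A)=\bP^L$.

Finally, let $D\supseteq A$ be compact and $B:=E\setminus D$. Since
$\ev A\in\F(B)$ and $L_B-K_B=R_B\ge0$, Theorem~\ref{t.trace} yields
\[
\bigl|\bP^K(\ev A\mid\ev V_A)-\bP^K(\ev A)\bigr|
=\bigl|\bP^{L_B}(\ev A)-\bP^{K_B}(\ev A)\bigr|
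\le\tr R_B=\bigl\|\one_BR^{1/2}\bigr\|_{\mathrm{HS}}^2 .
\]
As $D$ runs through a sequence of compact sets increasing to $E$, the right-hand
side tends to $0$ by dominated convergence. Thus $\ev A$ is independent of
$\ev V_A$.
\end{proof}

\end{document}
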